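\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathsf A}
\newcommand{\n}{\mathbf n}
\newcommand{\p}{\mathbf p}
\newcommand{\w}{\mathbf w}
\newcommand{\e}{\mathbf e_3}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}

\title{\bf Long-time asymptotics in the modified Landau--Lifshitz equation with nonzero boundary conditions: the optimal decay rate and spin waves of finite amplitude}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the modified Landau--Lifshitz equation with nonzero boundary conditions (NZBCs). For its small-amplitude reduction we find, ray by ray, the exact exponential rate at which the data must approach the background for the plane wave and modulated elliptic wave asymptotics to hold. Above this rate the asymptotics hold off a discrete set of rays, with no assumption on eigenvalues or spectral singularities. Below it they fail, even without discrete spectrum. For the whole plane wave region the threshold is $(5\sqrt5-11)^{1/2}q_0$, where $q_0$ is the background amplitude. We then remove the small-amplitude and long-wave approximations, and obtain the asymptotics of the full undamped equation on a spin wave of finite amplitude. For some spin waves, every compactly supported perturbation creates a linearly growing domain of reversed mean magnetization.

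\medskip
\noindent\emph{Key words:} Long-time asymptotics; Modified Landau--Lifshitz equation; Riemann--Hilbert problem; Modulational instability; Darboux transformation.
\end{abstract}

\tableofcontents

\section{Introduction}

In dimensionless variables, the magnetization $\p=(p_1,p_2,p_3)$, $|\p|=1$, of an undamped easy-axis ferromagnetic wire carrying a spin-polarized current obeys the modified Landau--Lifshitz equation
\begin{equation}\label{LL}
\p_t=-\p\times\p_{xx}+\beta\p_x-(p_3+\alpha-1)\,\p\times\e .
\end{equation}
Here $\beta$ measures the current and $\alpha-1$ the applied field. For long waves of small amplitude, $q=(p_1+ip_2)/2$ is modelled by
\begin{equation}\label{red}
iq_t-q_{xx}-2|q|^2q+\alpha q-i\beta q_x=0 .
\end{equation}
We call \eqref{LL} the full equation and \eqref{red} the reduced equation. If $q(x,0)\sim q_\pm e^{-i\beta x}$ as $x\to\pm\infty$, with $|q_\pm|=q_0>0$, the substitution
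\begin{equation}\label{sub}
q=q_0\,\overline{u(y,\tau)}\,e^{i[-\beta x+(\alpha-2q_0^2)t]},\qquad y=q_0(x-\beta t),\qquad \tau=q_0^2t
\end{equation}
turns \eqref{red} into the focusing nonlinear Schr\"odinger equation
\begin{equation}\label{NLS}
iu_\tau+u_{yy}+2(|u|^2-1)u=0,\qquad u\to u_\pm\ \ (y\to\pm\infty),\qquad |u_\pm|=1 .
\end{equation}
We write $\xi=y/\tau$ and $u_0=u(\cdot,0)$.

El, Gurevich, Khodorovskii and Krylov \cite{EGKK} predicted that a modulated elliptic wave fills the wedge $|\xi|<4\sqrt2$ between two plane waves. Biondini and Mantzavinos \cite{BM} derived this picture for data without discrete spectrum, using the Deift--Zhou method \cite{DZ} and ideas from \cite{BV,BKS}. Peng and Tian \cite{PT} carried out that analysis for \eqref{red}. They assume an integrable perturbation and a zero-free scattering coefficient $a$. Biondini, Li and Mantzavinos \cite{BLM} allowed one pair of simple eigenvalues, under the condition $e^{|y|}(u_0-u_\pm)\in L^1(\R_\pm)$. Two different backgrounds are treated in \cite{BLS}, and the Painlev\'e layer at $|\xi|=4\sqrt2$ in \cite{ZGW}. Conforti, Li, Biondini and Trillo \cite{CLBT} observed numerically that slow exponential tails can produce fast breathers, and traced these to eigenvalues.

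For Landau--Lifshitz equations without the small-amplitude approximation, long-time asymptotics are known for data tending to a ground state \cite{BI,DIP}, and for finite-gap backgrounds in the easy-plane case \cite{BS}. To our knowledge two questions have remained open. How much decay does the wedge picture require? And what replaces it for \eqref{LL} on an unstable spin wave of finite amplitude? We answer both.

For $\mu>0$ let $\mathcal E_\mu$ be the class of smooth $u_0$ such that $u_0-u_\pm$ and all its derivatives are $O(e^{-\mu|y|})$ as $y\to\pm\infty$. The solution is then global (Lemma \ref{global}). By the symmetry $y\to-y$ it suffices to take $\xi>0$. Section \ref{sign} attaches to each $\xi\ne4\sqrt2$ a compact set $F(\xi)\subset\C$, independent of the data, and we put
\begin{equation}\label{mustar}
\mu_*(\xi)=2\max_{k\in F(\xi)}\Im\sqrt{k^2+1}.
\end{equation}
We shall see that $0<\mu_*(\xi)<1$ for all these $\xi$. For $\xi>4\sqrt2$, the inequality $\mu_*(\xi)<\mu$ is equivalent to $\xi>v(\mu)$, where
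\begin{equation}\label{speed}
v(\mu)=\begin{cases}4\sqrt2,&\mu\ge\mu_c,\\[1mm]
2\sqrt{(1+w)^3/w},\quad w=\tfrac12\big(1-\sqrt{1-4\mu^2}\big),&\mu<\mu_c,\end{cases}
\qquad \mu_c=\sqrt{5\sqrt5-11}.
\end{equation}
The scattering coefficients $a,b$ are defined in \eqref{S}. The \emph{regular} values of $\xi$ are defined in Section \ref{sign}. They make up the open set $\{\mu_*(\xi)<\mu\}$ apart from a discrete subset, provided $b\not\equiv0$ when $\xi<4\sqrt2$.

\medskip\noindent\textbf{The main results are the following.}

\begin{thm}[Plane wave region]\label{T1}
Let $u_0\in\mathcal E_\mu$. As $t\to\infty$, uniformly on compact sets of regular values $\xi>v(\mu)$, the solution of \eqref{red} is given by \eqref{sub} with
\begin{equation}\label{pw}
u=e^{2ig(\infty)}+O(\tau^{-1/2}),
\end{equation}
where the real number $g(\infty)$ is defined in \eqref{gpw}.
\end{thm}

\begin{thm}[Modulated elliptic wave region]\label{T2}
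Let $u_0\in\mathcal E_\mu$ and $b\not\equiv0$. As $t\to\infty$, uniformly on compact sets of regular values $\xi\in(0,4\sqrt2)$,
\begin{equation}\label{ell}
u=(1+\chi_2)\frac{\Theta(0)\,\Theta\big(\frac{\Lambda\tau+\vartheta}{2\pi}-2V(\infty)\big)}{\Theta\big(\frac{\Lambda\tau+\vartheta}{2\pi}\big)\,\Theta(2V(\infty))}\,e^{2i[g(\infty)-G(\infty)\tau]}+O(\tau^{-1/2}).
\end{equation}
Here $\chi_2$ is defined in \eqref{chi}, $\Lambda$ and $G(\infty)$ in \eqref{om}, $g$ and $\vartheta$ in \eqref{gell}, and $V$ and $\Theta$ in \eqref{Abel}.
\end{thm}

We call $u_0$ \emph{solitonless} if $a$ has no zeros in the closed upper half-plane, including both sides of the branch cut. This is the spectral hypothesis of \cite{BM,PT}.

\begin{thm}[Optimality]\label{T3}
\emph{(i)} For every $\xi>4\sqrt2$ there is a solitonless $u_0\in\mathcal E_{\mu_*(\xi)}$ with
\[
\limsup_{\tau\to\infty}|u(\xi\tau,\tau)|\ge1+\mu_*(\xi).
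\]
\emph{(ii)} Let $0<\xi<4\sqrt2$ and $\mu<\mu_*(\xi)$. There is a solitonless $u_0\in\mathcal E_\mu$ for which $b$ continues meromorphically and the leading term of \eqref{ell} is defined, but its difference from $u(\xi\tau,\tau)$ does not tend to zero.
\end{thm}

Thus \eqref{pw} holds for all $\xi>4\sqrt2$ and all solitonless data in $\mathcal E_\mu$ if and only if $\mu\ge\mu_c$. The integrability assumed in \cite{PT} is not sufficient, while the rate $1$ used in \cite{BLM} is more than is needed.

For the full equation fix $\kappa\in\R$ and $0<c<1$. The spin wave
\begin{equation}\label{sw}
p_1+ip_2=\sqrt{1-c^2}\,e^{i(\kappa x+\Omega t+\varphi)},\qquad p_3=c,\qquad \Omega=\beta\kappa+c(1+\kappa^2)+\alpha-1,
\end{equation}
solves \eqref{LL}. In this setting we define
\begin{equation}\label{LLvar}
q_0=\tfrac12\sqrt{(1+\kappa^2)(1-c^2)},\quad y=q_0\big(x+(\beta+2\kappa c)t\big),\quad \tau=q_0^2t,\quad z=\frac{\kappa c+i}{2q_0}.
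\end{equation}

\begin{thm}[Full equation]\label{T4}
Let $\p(\cdot,0)$ be smooth. Suppose that as $x\to\pm\infty$ it differs from \eqref{sw}, with $\varphi=\varphi_\pm$, by $O(e^{-\mu q_0|x|})$ together with all derivatives. Then \eqref{LL} has a unique global smooth solution that differs from these spin waves by Schwartz functions on $\R_\pm$, locally uniformly in $t$.

Let $u_0\in\mathcal E_\mu$ be the potential attached to $\p(\cdot,0)$ in Section \ref{full}. Off a discrete subset of its regular values $\xi$, and locally uniformly there,
\begin{equation}\label{LLas}
p_1+ip_2=\frac{2N_{11}N_{21}\,e^{i\Xi}}{|N_{11}|^2+|N_{21}|^2}+O(t^{-1/2}),\qquad
p_3=\frac{|N_{11}|^2-|N_{21}|^2}{|N_{11}|^2+|N_{21}|^2}+O(t^{-1/2}),
\end{equation}
\[
\Xi=\varphi_++\arg(c-i\kappa)+(\alpha-1)t+2\arg\delta(z)+2\Re[\tau\omega(z)-g(z)].
\]
Here $\omega$ is the phase of Section \ref{sign} and $\delta$ is defined in \eqref{delta}.

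\emph{(i)} For $\xi>4\sqrt2$, $N=Y(z)$ is given by \eqref{Y} and $g$ by \eqref{gpw}. The leading term is the spin wave \eqref{sw} with $\varphi=\varphi_++2\arg\delta(z)-2\Re g(z)$.

\emph{(ii)} For $0<\xi<4\sqrt2$, $N=N(z)$ is the theta matrix \eqref{N} and $g$ is given by \eqref{gell}.

\emph{(iii)} There are pairs $(\kappa,c)$ with the following property. For every nontrivial compactly supported perturbation of \eqref{sw} there exist $\xi_1<\xi_2$ such that the mean of $p_3$ over $\xi_1<\xi<\xi_2$ tends to a negative limit.
\end{thm}

Negative $\xi$ and negative $c$ follow by the symmetries $x\to-x$ and $\p\to(p_1,-p_2,-p_3)$, with the corresponding changes of parameters. The wedge of the full equation is therefore
\[
|x+(\beta+2\kappa c)t|<2\sqrt{2(1+\kappa^2)(1-c^2)}\;t .
\]
For small $\kappa=-\beta$ and $c$ near $1$, this is to leading order the wedge of \cite{PT}.

The phase function and the model problems below follow \cite{BV,BKS,BM}. Using one Jost matrix in a whole region to bypass zeros of $a$ is in the spirit of \cite{BiM}. The gauge equivalence of \eqref{LL} and \eqref{NLS} is classical \cite{ZT,NS}, and we derive the form we need. We treat only smooth data, we do not describe the rays $\xi=0,\pm4\sqrt2$ or the discrete exceptional rays, and we prove optimality only for the reduced equation.

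\medskip\noindent\textbf{Organization.} Section 2 sets up the Riemann--Hilbert (RH) problem and determines the sign structure of the phase. Sections 3 and 4 treat the plane wave and elliptic regions. Section 5 proves optimality, and Section 6 treats the full equation.

\section{The basic Riemann--Hilbert problem}

\subsection{Direct scattering with NZBCs}

Let $\sigma_1,\sigma_2,\sigma_3$ be the Pauli matrices. Equation \eqref{NLS} has the Lax pair $\psi_y=X\psi$, $\psi_\tau=T\psi$, where
\begin{equation}\label{Lax}
X=ik\sigma_3+Q,\qquad T=-2kX+i\sigma_3(Q_y+|u|^2-1),\qquad Q=\mat0u{-\bar u}0 .
\end{equation}
We write $f^*(k)=\overline{f(\bar k)}$, and $f^\pm$ for the boundary values from the left and right of an oriented contour. Let $\eta=[-i,i]$, oriented upward. Let $\lambda=\sqrt{k^2+1}\sim k$ have its cut on $\eta$, and put $\theta=\lambda(\xi-2k)$, so that $\tau\theta=\lambda(y-2k\tau)$. Set
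\begin{equation}\label{Y}
Y(k)=\Big(\frac{k+i}{k-i}\Big)^{\sigma_1/4},\qquad Y_\pm=u_\pm^{\sigma_3/2}Yu_\pm^{-\sigma_3/2},\qquad \A(f)=\mat0f{-1/f}0 .
\end{equation}
Then $Y^2=(k+i\sigma_1)/\lambda$, and $Y_\pm$ has the jump $\A(-iu_\pm)$ on $\eta$. The limits $X_\pm$ of $X$ satisfy $X_\pm Y_\pm=i\lambda Y_\pm\sigma_3$.

Call a solution \emph{admissible} if $u-u_\pm$ is Schwartz on $\R_\pm$, locally uniformly in $\tau$. For such solutions we use the following standard properties of the Jost solutions (see \cite{BK,BM}).

\smallskip
(S1) For real $k\neq0$ the Lax pair has unimodular solutions $\Psi_\pm=(Y_\pm+o(1))e^{i\tau\theta\sigma_3}$ as $y\to\pm\infty$. They satisfy $\Psi_\pm^*=\sigma_2\Psi_\pm\sigma_2$ and
\begin{equation}\label{S}
\Psi_-=\Psi_+S,\qquad S=\mat{a^*}b{-b^*}a,\qquad aa^*+bb^*=1 .
\end{equation}
The matrix $S$ depends only on $k$, and $b$ decays rapidly on $\R$. We put $r=b/a$.

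(S2) The columns $\Psi_{+1},\Psi_{-2}$ and $a=\det(\Psi_{+1},\Psi_{-2})$ are analytic in $\C_+\setminus\eta$. As $k\to\infty$ in $\overline{\C_+}$, the matrix $M=(\Psi_{+1},\Psi_{-2})e^{-i\tau\theta\sigma_3}$ is $I+O(1/k)$, and $u=-2i\lim_{k\to i\infty}kM_{12}$.

(S3) Let $k\in\C_+\setminus\eta$. The matrix $M$ tends to $Y_+\operatorname{diag}(1,a)$ as $y\to+\infty$ and to $Y_-\operatorname{diag}(a,1)$ as $y\to-\infty$, with Schwartz remainders.
\smallskip

The open set $\mathcal S_\mu=\{k:2|\Im\lambda|<\mu\}$ contains $\eta$. It also contains the strip $2|\Im k|<\mu$, because $|\Im\lambda|\le|\Im k|$.

\begin{lem}\label{cont}
If $u_0\in\mathcal E_\mu$, then $\Psi_\pm Y_\pm^{-1}$ is analytic in $\mathcal S_\mu$. The matrix $S$ is analytic in $\mathcal S_\mu\setminus\eta$ and bounded at infinity in $\mathcal S_{\mu'}$ for each $\mu'<\mu$. If $u_0$ is nonconstant and equals $u_\pm$ for large $\pm y$, then $b\not\equiv0$.
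\end{lem}

\begin{proof}
The matrix $e^{yX_\pm}=\cos\lambda y+X_\pm\lambda^{-1}\sin\lambda y$ is entire in $k$ and bounded by $C(1+|y|)e^{|y\Im\lambda|}$. At $\tau=0$, the matrix $e^{-yX_\pm}\Psi_\pm Y_\pm^{-1}$ solves a Volterra equation with free term $I$ and kernel $e^{-yX_\pm}(X-X_\pm)e^{yX_\pm}$. This kernel is integrable on $\R_\pm$, uniformly for $k\in\mathcal S_{\mu'}$. The first two claims follow at $(y,\tau)=(0,0)$. They extend to all $(y,\tau)$ because the fundamental solution of the Lax pair normalized at $(0,0)$ is entire in $k$.

In the last claim $\mu$ is arbitrary, so $\Psi_+e^{-i\tau\theta\sigma_3}Y_+^{-1}=\Psi_+Y_+^{-1}e^{-(y-2k\tau)X_+}$ is entire. If $b\equiv0$, then $\Psi_{+2}=\Psi_{-2}/a$, and this entire matrix tends to $I$ by (S2) and symmetry. It then equals $I$, so $u\equiv u_+$.
\end{proof}

\subsection{Reconstructing the magnetization, and global existence}

\begin{lem}\label{spin}
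Let $\psi\ne0$ be a vector solution of the Lax pair at $k=z=z_1+iz_2$, and put
\begin{equation}\label{n}
n_1+in_2=-\frac{2\psi_1\psi_2}{|\psi|^2},\qquad n_3=\frac{|\psi_1|^2-|\psi_2|^2}{|\psi|^2}.
\end{equation}
Then $|\n|=1$, $\partial_y\ln|\psi|=-z_2n_3$, and
\begin{equation}\label{neq}
\n_\tau+4z_1\n_y=-\n\times(\n_{yy}+4z_2^2n_3\e),\qquad 2|u|=|\n_y+2z_2(\e-n_3\n)| .
\end{equation}
\end{lem}

\begin{proof}
The first two claims are immediate. Let $U\in SU(2)$ have first column $\psi/|\psi|$. For a traceless Hermitian matrix $P$ define $\langle P\rangle\in\R^3$ by $U^{-1}PU=\langle P\rangle\cdot\sigma$. Then $\n=\langle\sigma_3\rangle$.

Suppose $\psi'=(\mathcal A+\mathcal H)\psi$, with $\mathcal A\in su(2)$ and $\mathcal H$ traceless Hermitian. Comparing first columns gives
\begin{equation}\label{frame}
U'=\mathcal AU+iU\,(\langle\mathcal H\rangle\times\e)\cdot\sigma ,
\end{equation}
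and hence $\langle P\rangle'=\langle P'+[P,\mathcal A]\rangle-2\langle P\rangle\times(\langle\mathcal H\rangle\times\e)$.

Put $\w=\langle2\sigma_3Q\rangle$. Then $\w\perp\n$, $|\w|=2|u|$ and $\n\times\w=\langle-2iQ\rangle$. For the $y$-equation, $\mathcal A=iz_1\sigma_3+Q$ and $\langle\mathcal H\rangle=-z_2\n$. Taking $P=\sigma_3$ and $P=2\sigma_3Q$, we find
\[
\w=\n_y+2z_2(\e-n_3\n),\qquad \n\times\w_y=\langle-2iQ_y\rangle-2z_1\w .
\]
For the $\tau$-equation, $[\sigma_3,\mathcal A]=-4z_1\sigma_3Q+2iQ_y$ and $\langle\mathcal H\rangle=4z_1z_2\n+z_2\n\times\w$. Therefore
\[
\n_\tau=-4z_1\w-\n\times\w_y+8z_1z_2(\e-n_3\n)-2z_2n_3\,\n\times\w .
\]
Inserting the formula for $\w$ gives \eqref{neq}.
\end{proof}

\begin{lem}\label{global}
Every $u_0\in\mathcal E_\mu$ generates a unique global admissible solution of \eqref{NLS}.
\end{lem}

\begin{proof}
Fix a smooth $u_b$ with $|u_b|=1$ and $u_b=u_\pm$ for $\pm y\ge1$. Then $f=u-u_b$ solves a semilinear Schr\"odinger equation with a polynomial nonlinearity and smooth bounded coefficients. By the usual local theory it has a unique Schwartz solution, which continues as long as $\|f\|_{H^1}$ stays bounded. The integrals $\int(|u|^2-1)$ and $\int[|u_y|^2-(|u|^2-1)^2]$ are conserved.

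Take $z=iz_2$ with $z_2>1$ and $a(z)\ne0$, and apply Lemma \ref{spin} to $\Psi_{+1}(z)$. By (S3), $\n_y$ and $n_3-n_\infty$ are Schwartz, where $n_\infty=\sqrt{1-z_2^{-2}}$. Since $\partial_\tau n_3=-\partial_y(\n\times\n_y)_3$, the integral $\int(n_3-n_\infty)$ is conserved and
\[
\tfrac{d}{d\tau}\|n_3-n_\infty\|_2^2\le2\|\n_y\|_2^2 .
\]
Squaring and integrating the second identity in \eqref{neq} gives
\[
\|\n_y\|_2^2=4\int(|u|^2-1)+4z_2^2\int(n_3^2-n_\infty^2)=\text{const}+4z_2^2\|n_3-n_\infty\|_2^2 .
\]
By Gronwall's inequality, $\|\n_y\|_2$ is bounded on bounded time intervals.

On such an interval, the bound $|f|\le\frac12|\n_y|+z_2+1$ yields
\[
\|f\|_4^4\le C(\|f\|_2^2+\|f\|_\infty^2)\le C(\|f\|_2^2+\|f\|_2\|f_y\|_2).
\]
Energy conservation now gives $\|f_y\|_2^2+\|f\|_4^4\le C(1+\|f\|_2^2)$. The equation gives $\frac d{d\tau}\|f\|_2^2\le C(1+\|f\|_2^2+\|f\|_4^4)$. A second use of Gronwall's inequality bounds $\|f\|_{H^1}$.
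\end{proof}

\subsection{The sign structure of the phase}\label{sign}

\textbf{The case $\xi>4\sqrt2$.} Put $\omega=\theta$. Parametrize $\C_+\setminus\eta$ by $k=\sinh(s_1+is_2)$ with $s_1>0$ and $0<s_2<\pi$, and let $s=\sinh s_1$. Then
\[
\Im\lambda=s\sin s_2,\qquad \Im\theta=\sin s_2\,[\xi s-(2+4s^2)\cos s_2].
\]
So $\Im\theta$ vanishes on two arcs. One joins $i$ to $(\xi-\sqrt{\xi^2-32})/8$, and together with the axes it bounds a compact set $F$. The other, called $\Gamma$, joins $k_0=(\xi+\sqrt{\xi^2-32})/8$ to infinity.

On the first arc, with $w=2s^2$,
\[
4(\Im\lambda)^2=2w-\frac{\xi^2w^2}{4(1+w)^2}.
\]
The derivative $2-\xi^2w/(2(1+w)^3)$ has exactly two positive zeros, and the maximum over the arc is attained at the first. Hence
\begin{equation}\label{mupw}
\mu_*(\xi)^2=w(1-w),\qquad\text{where}\quad \xi^2=\frac{4(1+w)^3}{w},\quad 0<w<\sqrt5-2 .
\end{equation}
Thus $\mu_*$ decreases from $\mu_c$ to $0$ on $(4\sqrt2,\infty)$, which gives \eqref{speed}.

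\medskip\noindent\textbf{The case $0<\xi<4\sqrt2$.} Let $\chi=\chi_1+i\chi_2$ lie in the first quadrant. Let $\varpi$ be an arc from $\bar\chi$ to $\chi$ in the right half-plane, symmetric about $\R$. With cuts on $\eta\cup\varpi$, put
\[
R=\sqrt{(k^2+1)(k-\chi)(k-\bar\chi)}\sim k^2,\qquad \omega(k)=-4\int_i^k\frac{(s-k_0)(s-\chi)(s-\bar\chi)}{R(s)}\,ds .
\]
We require $\omega'=\theta'+O(k^{-2})$ at infinity and $\oint_\eta d\omega=0$. The first condition means
\begin{equation}\label{k0}
k_0=\frac{1-\chi_2^2}{2\chi_1},\qquad \xi=4(k_0+\chi_1).
\end{equation}
Given \eqref{k0}, the second is the known modulation equation \cite{EGKK,BM,BLM}
\[
|\chi-i|^2K(m)=(\chi_1^2-\chi_2^2+1)E(m),\qquad m=\frac{4\chi_2}{|\chi+i|^2},
\]
where $K,E$ are the complete elliptic integrals with parameter $m$. It is solved by
\begin{equation}\label{chi}
1+\chi_2=\frac2m\Big(1-(1-m)\frac KE\Big),\qquad \chi_1^2=\frac{4\chi_2}m-(1+\chi_2)^2,\qquad 0<m<1 .
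\end{equation}
The periods of $d\omega$ around both cuts vanish. So $\omega$ is single-valued off the cuts, $\omega(-i)=0$, $\omega(\bar\chi)=\omega(\chi)$ and $\omega^*=\omega$. It follows that
\begin{equation}\label{om}
\Lambda=2\omega(\chi)\quad\text{and}\quad G(\infty)=\lim_{k\to\infty}(\omega-\theta)
\end{equation}
are real. Moreover $\omega^++\omega^-$ equals $0$ on $\eta$ and $\Lambda$ on $\varpi$.

\begin{lem}\label{phase}
\emph{(a)} The map $m\mapsto\xi$ is a real-analytic diffeomorphism of $(0,1)$ onto $(0,4\sqrt2)$. We have $\chi_1,\chi_2>0$, $|\chi|<1$, $0<k_0<1$ and
\begin{equation}\label{dxi}
(\xi-2\chi_1)\,\partial_\xi\omega=\omega+2R .
\end{equation}
\emph{(b)} In $\C_+$ the set $\Im\omega=0$ consists of three arcs, joining $\chi$ to $i$, to $k_0$ and to $\infty$. Apart from their end points, the first two lie in the open quarter disc $\{|k|<1,\ \Re k>0,\ \Im k>0\}$. Also $\Lambda\ne0$.
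\end{lem}

\begin{proof}
(a) The classical bounds $\sqrt{1-m}<E/K<1-m/2$ give
\[
\frac2{1+\sqrt{1-m}}<1+\chi_2<\frac2{2-m}.
\]
The left inequality gives $\chi_2>0$, and with $\chi_2<1$ it gives $\chi_1^2>0$. The right one gives $|\chi|^2+1=2\chi_2(2-m)/m<2$. By \eqref{k0}, $1-|\chi|^2=\chi_1(2k_0-\chi_1)$, so $0<\chi_1<2k_0$.

As $m\to0$ we have $\chi_2\sim3m/8$, so $\chi_1,k_0\to1/\sqrt2$ and $\xi\to4\sqrt2$. As $m\to1$ we have $1-\chi_2=O((1-m)K)$ and $\chi_1^2\sim4(1-m)$, so $\chi\to i$ and $k_0,\xi\to0$.

Consider the differentials $\partial_m\,d\omega$ and $\xi_m(\xi-2\chi_1)^{-1}d(\omega+2R)$ on the Riemann surface of $R$. Their only poles are over $k=\infty$, where their principal parts agree. Both have zero period around $\eta$, so they are equal. Comparing them at $\chi$ gives
\[
\chi_m=\xi_m\,\frac{\chi^2+1}{2(\xi-2\chi_1)(\chi-k_0)} .
\]
Since $m$ is a smooth function of $\chi$, we have $\chi_m\ne0$, and so $\xi_m\ne0$. This proves the first claim and \eqref{dxi}.

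The same formula and \eqref{k0} show that $d\chi_1/d\xi$ has the sign of $\chi_1(\chi_1-3k_0)+2(1-k_0^2)$. Hence $k_0=\xi/4-\chi_1$ increases with $\xi$ wherever $k_0\ge1$. Since $k_0\to1/\sqrt2$ as $\xi\to4\sqrt2$, we must have $k_0<1$.

(b) The function $|\Im\omega|$ does not depend on the cuts and is subharmonic. Its zero set contains $\R$ and, by the maximum principle, no closed curve. In $\C_+$ this set has one arc ending at each of $i$, $k_0$ and $\infty$, and three ending at $\chi$. It is smooth elsewhere. So the three arcs from $\chi$ end at $i$, $k_0$ and $\infty$. Along the first, $d\omega$ is real and does not vanish, so $\Lambda\ne0$.

Put $A(k)=\arg(k-k_0)+\frac12\arg(k-\chi)+\frac12\arg(k-\bar\chi)$. On $k=is$, $0<s<\infty$, this function decreases from $2\pi$ to $\pi$. The derivative $\partial_s\Im\omega$ is a nonzero multiple of $\cos A$ for $s<1$ and of $\sin A$ for $s>1$. It therefore has one zero in $(0,1)$ and none in $(1,\infty)$. Since $\Im\omega$ vanishes at $0$ and $i$, Rolle's theorem excludes other zeros on this half-axis. So the arcs stay in the first quadrant.

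On $k=e^{is}$, $0<s<\pi/2$, we have $\lambda^2=2e^{is}\cos s$. Thus $\partial_s\Im\omega$ is a nonzero multiple of $\cos(s/2+A)$. Since $k_0,\chi,\bar\chi$ lie in the unit disc, $s/2+A$ increases from $0$ to a value below $9\pi/4$. So $\Im\omega$ has at most two critical points on the open quarter circle. It vanishes at both ends, and hence at most once in between. That one zero lies on the arc from $\chi$ to $\infty$.
\end{proof}

From now on the upper half $\varpi_+$ of $\varpi$ is the arc of Lemma \ref{phase} between $k_0$ and $\chi$, and $\varpi_-$ is its mirror image. Let $\Gamma$ be $\varpi_+$ followed by the arc from $\chi$ to $\infty$. Let $F$ be the compact set bounded by $[0,k_0]$, $\varpi_+$, the arc from $\chi$ to $i$, and $[i,0]$.

On the quarter circle $(\Im\lambda)^2=\cos s(1-\cos s)\le\frac14$, and $\Im\lambda=0$ on the two radii. The maximum principle gives $0<\mu_*(\xi)<1$.

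\medskip\noindent\textbf{Regular values.} For $\xi>4\sqrt2$ we set $\varpi=\emptyset$. In both cases let $D_-$ be the part of $\C_+$ to the right of $\Gamma$, and let $D_+=\C_+\setminus(F\cup\Gamma\cup D_-)$. Since $\omega\sim-2k^2$ at infinity,
\begin{equation}\label{signs}
\Im\omega>0\ \text{ in }D_+,\qquad \Im\omega<0\ \text{ in }D_-\text{ and in the interior of }F .
\end{equation}
We call $\xi$ \emph{regular} if
\[
\mu_*(\xi)<\mu,\qquad a\ne0\text{ on }\Gamma,\qquad b\ne0\text{ on }\varpi_+,
\]
end points included. The arcs depend continuously on $\xi$, so these conditions are open.

\begin{lem}\label{discrete}
For fixed $z\notin\eta$, the values $\xi$ with $z\in\Gamma(\xi)$ do not accumulate in $(0,\infty)\setminus\{4\sqrt2\}$. Consequently the non-regular values do not accumulate in $\{\mu_*(\xi)<\mu\}$, provided $b\not\equiv0$ when $\xi<4\sqrt2$.
\end{lem}

\begin{proof}
For real $z$, use that $k_0(\xi)$ is analytic and nonconstant. For $z\in\C_+$ and $\xi>4\sqrt2$, use $\partial_\xi\Im\theta(z)=\Im\lambda(z)>0$.

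Let $z\in\C_+$, and suppose that the zeros of $\xi\mapsto\Im\omega(z)$ accumulate in $(0,4\sqrt2)$. We have $\chi(\xi)=z$ for at most one $\xi$, so we may follow one branch of $\omega(z)$ on one side of the accumulation point. By \eqref{dxi} and Rolle's theorem with an integrating factor, $\Im R(z)$ vanishes between consecutive zeros. So the real-analytic function $\Im R(z)^2$ vanishes on all of $(0,4\sqrt2)$. Subtracting its limit at $\xi=0$ and dividing by $\chi_1$ gives
\[
\Im\big[(z^2+1)(2z+2k_0-\chi_1)\big]=0 .
\]
Since $2k_0-\chi_1$ is not constant, $z^2+1$ and $z(z^2+1)$ are both real. This is impossible.

The last claim follows because, locally in $\xi$, only finitely many zeros of $a$ and $b$ lie near $\Gamma$ and $\varpi_+$ respectively.
\end{proof}

\subsection{The deformed problem}\label{deform}

Fix a regular $\xi$. Let $k_j$ run over the zeros of $a$ in $D_-$, counted with multiplicity. There are finitely many, by Lemma \ref{cont} and (S2). Define
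\begin{equation}\label{delta}
\delta(k)=\prod_{k_j\in D_-}\frac{k-k_j}{k-\bar k_j}\;\exp\Big\{\frac1{2\pi i}\int_{k_0}^\infty\frac{\ln|a(s)|^2}{s-k}\,ds\Big\},\qquad \rho=r\delta^2 .
\end{equation}
Then $\delta\delta^*=1$, and $\delta^+=\delta^-aa^*=\delta^-/(1+rr^*)$ on $(k_0,\infty)$.

Let $\hat\delta=\delta/a$ above $\R$ and $\hat\delta=\delta a^*$ below. This function is analytic and zero-free across $(k_0,\infty)$. That remains true at a real zero $s_0$ of $a$ of order $l$, because $|\delta|$ is comparable to $|k-s_0|^{\pm l}$ for $\pm\Im k>0$.

Choose a contour $L_1\subset D_+$ that comes from $-\infty$, passes above $F$, and ends at $k_0$ if $\xi>4\sqrt2$ and at $\chi$ otherwise. Choose $L_2\subset D_-$ from $k_0$ to $+\infty$. Both avoid the zeros of $a$, are horizontal near infinity, and are steepest descent paths near their finite ends.

Let $\Omega_1$ be the region between $L_1\cup\varpi_+$ and its mirror image, and $\Omega_2$ the region between $L_2$ and its mirror image. Let $\Omega_3$ and $\Omega_4$ be the regions above and below these. Since $\mu_*(\xi)<\mu$, we can arrange that
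\[
\overline{\Omega_1}\cup\overline{\Omega_2}\subset\mathcal S_{\mu'}\quad\text{for some }\mu'<\mu .
\]
This is the only place where the size of $\mu$ matters. Set
\begin{equation}\label{Phi}
\Phi=\begin{cases}
\Psi_+\delta^{-\sigma_3}&\text{in }\Omega_1,\\
\Psi_-\hat\delta^{-\sigma_3}&\text{in }\Omega_2,\\
(\Psi_{+1},\Psi_{-2}/a)\,\delta^{-\sigma_3}&\text{in }\Omega_3,\\
(\Psi_{-1}/a^*,\Psi_{+2})\,\delta^{-\sigma_3}&\text{in }\Omega_4 .
\end{cases}
\end{equation}
Then $\det\Phi=1$ and $\Phi^*=\sigma_2\Phi\sigma_2$. Zeros of $a$ in $\Omega_1\cup\Omega_2$, including those on $\R\cup\eta$, cause no singularity. In particular, eigenvalues in $F$ do not appear as poles.

Orient $L_1\cup\varpi_+\cup L_2$ and its mirror image from $-\infty$ to $+\infty$. By \eqref{S}, $\Phi^+=\Phi^-J$, where $J=\A(-iu_+\delta^2)$ on $\eta$ and
\begin{equation}\label{J}
\begin{aligned}
J&=\mat1{r\delta^2}01\ \text{on }L_1\cup\varpi_+,&\qquad J&=\mat10{\frac{r^*\delta^{-2}}{1+rr^*}}1\ \text{on }L_2,\\
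J&=\mat10{r^*\delta^{-2}}1\ \text{on }\bar L_1\cup\varpi_-,& J&=\mat1{\frac{r\delta^2}{1+rr^*}}01\ \text{on }\bar L_2 .
\end{aligned}
\end{equation}
Here $r^*/(1+rr^*)=ab^*$.

By Lemma \ref{cont}, $\Phi=O(|k\mp i|^{-1/4})$ at $\pm i$. By (S2) and \eqref{S}, $\Phi e^{-i\tau\theta\sigma_3}$ is bounded at infinity and tends to $I$ in $\Omega_3\cup\Omega_4$. The potential is recovered from
\begin{equation}\label{rec}
u=-2i\lim_{k\to i\infty}k\,(\Phi e^{-i\tau\theta\sigma_3})_{12}.
\end{equation}

It remains to remove the finitely many poles in $\Omega_3$. Let $k'\in\Omega_3$ be a zero of $a$ of order $l$. There is a polynomial $P$ with $P(k')\ne0$ such that $\Psi_{-2}-P\Psi_{+1}=O((k-k')^l)$. This holds at $(y,\tau)=(0,0)$ because the determinant of these two nonzero columns vanishes to order $l$. The Lax pair propagates it to all $(y,\tau)$.

In a small disc about $k'$ we modify \eqref{Phi}. If $k'\in D_+$, we replace $\Psi_{-2}$ by $\Psi_{-2}-P\Psi_{+1}$. If $k'\in D_-$, we replace $\Psi_{+1}$ by $\Psi_{+1}-\Psi_{-2}/P$. This removes the pole. It creates a unipotent jump on the circle, independent of $\tau$, which is upper triangular in $D_+$ and lower triangular in $D_-$. We treat $\Omega_4$ by symmetry and keep the name $\Phi$.

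By \eqref{signs}, on these circles and on $L_1,L_2,\bar L_1,\bar L_2$ away from their finite ends,
\begin{equation}\label{small}
e^{i\tau\omega\sigma_3}Je^{-i\tau\omega\sigma_3}=I+O(e^{-c_0\tau(1+|k|)}),\qquad c_0>0 .
\end{equation}

\section{Plane wave region}

\subsection{The $g$-function and the model problem}

Let $\xi>4\sqrt2$ be regular. On $\eta$ choose a continuous $W=W^*$ with $e^{iW}=u_+\delta^2$, and put
\begin{equation}\label{gpw}
g(k)=\frac{\lambda(k)}{2\pi i}\int_\eta\frac{W(s)\,ds}{\lambda^+(s)(s-k)},\qquad g(\infty)=\frac1{2\pi}\int_{-1}^1\frac{W(is)}{\sqrt{1-s^2}}\,ds\in\R .
\end{equation}
Then $g$ is bounded and $g^++g^-=W$ on $\eta$. With $N=Y$ and $G(\infty)=0$, define
\begin{equation}\label{mod}
\Phi^{mod}=e^{i\gamma\sigma_3}\,N\,e^{i(\tau\omega-g)\sigma_3},\qquad \gamma=g(\infty)-G(\infty)\tau .
\end{equation}
This matrix has the same jump on $\eta$ as $\Phi$, and $\Phi^{mod}e^{-i\tau\theta\sigma_3}\to I$. Formula \eqref{rec} assigns to it the potential $u^{mod}=e^{2ig(\infty)}$.

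\subsection{The local parametrix}

We use the classical parabolic cylinder construction \cite{Its,DZ} in the following form; see \cite{BJM} for the focusing sign.

\begin{lem}\label{PC}
Let $r$ and $\hat\omega=\hat\omega^*$ be analytic in a small disc $\mathbb D$ about $k_0$, with $\hat\omega'(k_0)=0>\hat\omega''(k_0)$. Let $\delta=1/\delta^*$ be bounded and analytic in $\mathbb D\setminus[k_0,\infty)$, with $\delta^+=\delta^-/(1+rr^*)$ on the cut. Let $\Phi$ have the jumps \eqref{J} on the four steepest descent arcs at $k_0$. Then there is a unimodular matrix $\mathcal P$, analytic off these arcs, such that:
\begin{itemize}
\item $\mathcal Pe^{-i\tau\hat\omega\sigma_3}$ is uniformly bounded, and equals $I+O(\tau^{-1/2})$ on $\partial\mathbb D$;
\item the jumps of $\Phi\mathcal P^{-1}$ are $I+O(|k-k_0|^{1/2}e^{-c_0\tau|k-k_0|^2})$.
\end{itemize}
\end{lem}

Indeed, $\delta=\delta_0(k_0-k)^{-i\nu}(1+O(|k-k_0|^{1/2}))$, with $|\delta_0|=1$ and $2\pi\nu=\ln(1+|r(k_0)|^2)$. The matrix $\mathcal P$ is the parabolic cylinder solution with coefficients frozen at $k_0$, in the variable $[\tau(\hat\omega(k_0)-\hat\omega(k))]^{1/2}$.

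\subsection{The error estimate}\label{error}

Take $\hat\omega=\theta$. Put $\Phi^{par}=\Phi^{mod}e^{-i\tau\hat\omega\sigma_3}\mathcal P$ in $\mathbb D$, and $\Phi^{par}=\Phi^{mod}$ elsewhere. The matrix $\Phi^{err}=\Phi(\Phi^{par})^{-1}$ has no jump on $\eta$. Its singularities at $\pm i$ are at most of order $1/2$, hence removable. It is bounded at infinity and tends to $I$ along $i\R$.

The matrix $\Phi^{mod}e^{-i\tau\omega\sigma_3}$ is uniformly bounded away from the branch points. By \eqref{small} and Lemma \ref{PC}, the jump of $\Phi^{err}$ therefore differs from $I$ by $O(\tau^{-1/2})$ in $L^1\cap L^2$ and by $O(\tau^{-1/4})$ in $L^\infty$. The small-norm theory \cite{DZ}, Liouville's theorem and \eqref{rec} give
\begin{equation}\label{est}
u=u^{mod}+O(\tau^{-1/2}),\qquad \Phi(k)=\big(I+O(\tau^{-1/2})\big)\Phi^{mod}(k)
\end{equation}
for each fixed $k$ off the contours and discs. Near a regular value the contours can be chosen continuously in $\xi$, so the estimates are locally uniform. This proves Theorem \ref{T1}. \qed

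\section{Modulated elliptic wave region}

\subsection{Opening a lens}

Let $\xi\in(0,4\sqrt2)$ be regular. Near $\varpi_+$ the function $r$ is analytic and zero-free, and
\[
\mat1\rho01=\ell\,\A(\rho)\,\ell,\qquad \ell=\mat10{1/\rho}1 .
\]
Open a thin lens around $\varpi_+$, whose right boundary coincides with $L_2$ near $k_0$. Replace $\Phi$ by $\Phi\ell$ in its left half and by $\Phi\ell^{-1}$ in its right half. Treat $\varpi_-$ by symmetry. By \eqref{signs}, the estimate \eqref{small} holds on the lens boundaries away from $k_0,\chi,\bar\chi$.

Now orient all of $\varpi$ upward. The remaining jumps on $\eta\cup\varpi$ are $\A(-ie^{iW})$, where
\begin{equation}\label{W}
e^{iW}=u_+\delta^2\ \text{ on }\eta,\qquad e^{iW}=-i\rho\ \text{ on }\varpi_+,\qquad e^{iW}=-i/\rho^*\ \text{ on }\varpi_- .
\end{equation}
We choose $W=W^*$, continuous on $\eta$ and on $\varpi_\pm\setminus\{k_0\}$.

The \emph{model problem} asks for a matrix $\Phi^{mod}$ with these jumps and with $\Phi^{mod}e^{-i\tau\theta\sigma_3}\to I$. It must be bounded at $k_0$ and have singularities of order at most $1/4$ at the branch points. By Liouville's theorem, a solution is unimodular and unique.

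\subsection{The $g$-function}

Put
\begin{equation}\label{gell}
g(k)=\frac{R(k)}{2\pi i}\int_{\eta\cup\varpi}\frac{W(s)-\vartheta\mathbf 1_\varpi(s)}{R^+(s)(s-k)}\,ds,\qquad
\vartheta=\int_{\eta\cup\varpi}\frac{W\,ds}{R^+}\Big/\int_\varpi\frac{ds}{R^+}.
\end{equation}
By symmetry $\vartheta$ is real, and $g(\infty)$ is finite and real. The sum $g^++g^-$ equals $W$ on $\eta$ and $W-\vartheta$ on $\varpi$. The function $g$ is bounded away from $k_0$.

We also need $\Im g$ to be bounded at $k_0$. For small $\epsilon_0>0$ set
\[
\delta_1(k)=\exp\Big\{\frac1{2\pi i}\int_{k_0}^{k_0+\epsilon_0}\frac{\ln|r(s)|^2}{s-k}\,ds\Big\},\qquad
\Delta=\begin{cases}\delta_1/r,&\Im k>0,\\ \delta_1r^*,&\Im k<0.\end{cases}
\]
In a smaller disc $\mathbb D$ about $k_0$, the function $\delta^2\delta_1$ is analytic to the left of $\varpi$, and $\Delta$ is analytic to the right. Both are bounded, with bounded inverses, and have modulus one on $\R$.

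Define $g_0=g_0^*$ by $e^{ig_0}=-ie^{-i\vartheta}\delta^2\delta_1$ on the left and $e^{ig_0}=1/\Delta$ on the right. For a suitable branch, $g_0^++g_0^-=W-\vartheta$ on $\varpi_+\cap\mathbb D$, and then on $\varpi_-\cap\mathbb D$ by symmetry. So $(g-g_0)/R$ has no jump in $\mathbb D$. It grows at most like a power of $\ln|k-k_0|$, hence is analytic. Thus $\Im g$ is bounded.

\subsection{The model problem and the result}

In the form \eqref{mod}, the model problem requires $N(\infty)=I$ and the constant jumps $\A(-i)$ on $\eta$ and $\A(-ie^{i\phi})$ on $\varpi$, where $\phi=\Lambda\tau+\vartheta$. Let
\begin{equation}\label{Abel}
V(k)=\int_i^k\frac{ds}R\Big/\oint_\eta\frac{ds}R,\qquad B=2V(\chi),\qquad \Theta(s)=\sum_{l\in\mathbb Z}(-1)^le^{\pi iBl^2+2\pi ils},
\end{equation}
with the loop oriented so that $\Im B>0$. Put
\[
\Upsilon=\Big(\frac{(k+i)(k-\bar\chi)}{(k-i)(k-\chi)}\Big)^{1/4},\qquad \Upsilon_\pm=\frac{\Upsilon\pm\Upsilon^{-1}}2,\qquad H(s)=\frac{\Theta(s+\phi/2\pi)}{\Theta(s)},
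\]
where $\Upsilon(\infty)=1$. The solution is
\begin{equation}\label{N}
N=\frac1{H(0)}\mat{\Upsilon_+H(V-V(\infty))}{\Upsilon_-H(-V-V(\infty))}{\Upsilon_-H(V+V(\infty))}{\Upsilon_+H(-V+V(\infty))}.
\end{equation}

To check the jumps, note that $\Upsilon^+=-i\Upsilon^-$ on both cuts. Modulo $1$, $V^++V^-$ equals $0$ on $\eta$ and $B$ on $\varpi$. Finally, $H(s+1)=H(s)$ and $H(s+B)=e^{-i\phi}H(s)$.

There are no poles. On the Riemann surface, $\Upsilon^2-1$ has poles at $i$ and $\chi$, and zeros at $\infty$ and at one further point $P_*$. Abel's theorem gives $V(P_*)+V(\infty)\equiv B/2$, the zero of $\Theta$. So $\Theta(V+V(\infty))$ can vanish only where $\Upsilon_-$ does. By the sheet involution, $\Theta(V-V(\infty))$ can vanish only where $\Upsilon_+$ does.

Since $\Theta$ has no real zeros, $N$ is bounded away from the branch points, uniformly in $\phi\in\R$. Since $\Upsilon_-\sim i(1+\chi_2)/(2k)$, the potential $u^{mod}$ given by \eqref{rec} is the leading term of \eqref{ell}.

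\smallskip\emph{Parametrices at $\chi$ and $\bar\chi$.} Near $\chi$, the function $\rho$ is analytic and zero-free, and $\omega-\Lambda/2$ is $(k-\chi)^{3/2}$ times a zero-free analytic function. The jumps of $\Phi\rho^{\sigma_3/2}$ are those above with $\rho=1$, which are the constant Airy jumps. The standard Airy parametrix \cite{DKMVZ} reproduces them exactly and equals $(I+O(\tau^{-1}))\Phi^{mod}$ on a small circle. The point $\bar\chi$ is symmetric.

\smallskip\emph{Parametrix at $k_0$.} In $\mathbb D$, put $\mathcal C=\A(\delta^2\delta_1)$ to the left of $\varpi$ and $\mathcal C=\Delta^{-\sigma_3}$ to the right. Let $\hat\omega$ be the continuation of $\omega$ from the right, so that $\hat\omega=\Lambda-\omega$ on the left. By \eqref{W}, neither $\Phi\mathcal C$ nor $\Phi^{mod}\mathcal C$ jumps on $\varpi$. Hence $\Phi^{mod}\mathcal Ce^{-i\tau\hat\omega\sigma_3}$ is analytic and uniformly bounded in $\mathbb D$.

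The jump of $\Phi\mathcal C$ is upper triangular on the upper left arc and lower triangular on the upper right arc. With $\check r=-1/r$ and $\check\delta=\delta\delta_1$, the off-diagonal entries are respectively
\[
-\rho\Delta^2=\check r\,\check\delta^2,\qquad \Big(ab^*\delta^{-2}-\frac1\rho\Big)\Delta^{-2}=\frac{\check r^*\check\delta^{-2}}{1+\check r\check r^*}.
\]
Also $\check\delta^+=\check\delta^-/(1+\check r\check r^*)$, and the lower arcs follow by symmetry. So Lemma \ref{PC} applies to $\Phi\mathcal C$ with $(\check r,\check\delta)$. We take $\Phi^{par}=\Phi^{mod}\mathcal Ce^{-i\tau\hat\omega\sigma_3}\mathcal P\mathcal C^{-1}$ in $\mathbb D$.

\smallskip
With these three parametrices, $\Phi^{err}$ has no jump on $\eta\cup\varpi$, and its other jumps obey the bounds of Section \ref{error}. So \eqref{est} holds here as well, and Theorem \ref{T2} follows. \qed

\section{Optimality of the decay rate}

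We use a Darboux transformation that leaves $a$ unchanged and gives $b$ a pole in $F$.

\subsection{A solitonless seed}

Fix $\xi$ and a point $\zeta\in F\setminus(\R\cup\eta)$, to be specified below. Potential wells can be free of eigenvalues \cite{BF}; we need a smooth example. Let $u_0=1-\epsilon f$, where $f\ge0$ is smooth, is supported in $[-\frac1{10},\frac1{10}]$ and has integral one. The Neumann series for $S$ gives
\[
\lambda a=\lambda+i\epsilon+O\big(\epsilon^2(1+|\lambda|)\big),\qquad b=-\epsilon\,\frac k\lambda\int f(y)e^{-2i\lambda y}dy+O(\epsilon^2).
\]
The second estimate is locally uniform off $\eta$. The first is uniform for $\Im\lambda\ge0$, because $e^{s(X_++i\lambda)}$ is then bounded for $0\le s\le1$, and $\|Y\|\,\|Y^{-1}\|\le C(1+|\lambda|^{-1})$.

Since $|\lambda+i\epsilon|\ge\max(|\lambda|,\epsilon)$, the seed is solitonless for small $\epsilon>0$. On $F$ we have $|\lambda|\le\sqrt2$, so the integral in $b$ has positive real part. Fix $\epsilon$ so small that also $b\ne0$ on $\varpi_+\cup\{\zeta\}$. Then $\xi$ is regular for the seed solution $u$.

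\subsection{The Darboux transformation}

For a vector $\psi\ne0$ let $\Pi[\psi]=\psi\psi^\dagger/|\psi|^2$. Take $\psi=\Psi_{-2}(y,\tau,\zeta)$ and put
\begin{equation}\label{DT}
\mathcal D=k-\bar\zeta-(\zeta-\bar\zeta)\Pi[\psi],\qquad \tilde u=u-4\Im\zeta\;\Pi_{12}[\psi].
\end{equation}
By Darboux's theorem \cite{MS}, $\tilde u$ solves \eqref{NLS}, and $\mathcal D$ maps solutions of the Lax pair of $u$ to those of $\tilde u$.

Since $a(\zeta)\ne0$, (S3) shows that $\mathcal D$ tends to the same matrix $\mathcal D_\infty$ at both ends, namely the one built from $Y(\zeta)e_2$. The limit of the new matrix $\tilde X$ is $\mathcal D_\infty X_+\mathcal D_\infty^{-1}$. Taking determinants shows that $\tilde u_+=\tilde u_-$ has modulus one, so $\tilde u$ is admissible.

At $\tau=0$ and to the left of the support of $f$, the vector $\psi$ is proportional to $Y(\zeta)e_2$. To the right it is proportional to $Y(\zeta)(r(\zeta)e^{2i\lambda(\zeta)y},1)^T$. Hence
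\[
\tilde u(\cdot,0)\in\mathcal E_{2\Im\lambda(\zeta)} .
\]

Next, $\mathcal D_\infty Y=\tilde Y_+d$, where $d=\operatorname{diag}(d_1,d_2)$ is analytic off $\eta$ and $d\sim kI$ at infinity. It is bounded at $\pm i$, since $Y_{21}/Y_{11}=i(\lambda-k)$ is. Moreover $d_1d_2=(k-\zeta)(k-\bar\zeta)$ and $d_2(\zeta)=d_1(\bar\zeta)=0$. The Jost matrices of $\tilde u$ are $\mathcal D\Psi_\pm d^{-1}$, so
\begin{equation}\label{newS}
\tilde a=a,\qquad \tilde b=b\,d_1/d_2 .
\end{equation}
In particular $\tilde u(\cdot,0)$ is solitonless.

Choose the contours for the seed so that $\zeta$ lies in $\Omega_1$, outside the lens and the discs. By \eqref{S} and \eqref{Phi}, $\psi$ is proportional to $\Phi(\zeta)(\rho(\zeta),1)^T$. So \eqref{est} and \eqref{DT} give, uniformly for $y/\tau$ near $\xi$,
\begin{equation}\label{true}
\tilde u=u^{mod}-4\Im\zeta\;e^{2i\gamma}\,\Pi_{12}\big[N(\zeta)(Z,1)^T\big]+O(\tau^{-1/2}),\qquad Z=\rho(\zeta)e^{-2ig(\zeta)}e^{2i\tau\omega(\zeta)} .
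\end{equation}

\subsection{Proof of Theorem \ref{T3}}

(i) Let $\zeta$ be the point of $\partial F$ at which the maximum \eqref{mustar} is attained. Then $\theta(\zeta)$ is real on the ray $y=\xi\tau$. The map $(y,\tau)\mapsto\lambda(\zeta)(y-2\zeta\tau)$ is a real-linear bijection of $\R^2$ onto $\C$, and it sends the line $y=\xi\tau$ onto $\R$. So $e^{2i\lambda(\zeta)(y-2\zeta\tau)}$ takes any prescribed nonzero value along a sequence $(y_0+\xi\tau_l,\tau_l)$ with $\tau_l\to\infty$.

The factor $\rho(\zeta)e^{-2ig(\zeta)}$ is nonzero and continuous in $y/\tau$. We can therefore arrange that $Z\to-1$ along the sequence. The vector $(-1,1)^T$ is an eigenvector of $N=Y$, so \eqref{true} gives
\[
|\tilde u(y_0+\xi\tau_l,\tau_l)|\to1+2\Im\zeta\ge1+\mu_*(\xi).
\]
Translation in $y$ changes neither $a$ nor the decay class. So $\tilde u(\cdot+y_0,0)$ is the required datum.

\smallskip
(ii) Choose $\zeta$ in the interior of $F$ with $2\Im\lambda(\zeta)>\mu$ and $\Upsilon(\zeta)^2\notin\R$. Then $|Z|\to\infty$ exponentially on the ray, so the projector in \eqref{true} may be replaced by $\Pi[N(\zeta)e_1]$.

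Now we compute the leading term of \eqref{ell} for $\tilde u$. It is defined, because by \eqref{newS} $\tilde b$ is analytic and zero-free near $\varpi_+$. Let $\mathcal D^{mod}$ be the matrix in \eqref{DT} built from $\Phi^{mod}(\zeta)e_2$. The matrix $\mathcal D^{mod}\Phi^{mod}d^{-1}$ has no pole at $\zeta$, and by symmetry none at $\bar\zeta$. By \eqref{newS} and the identity $\mathcal D_\infty Y=\tilde Y_+d$, it solves the model problem for $\tilde u$. By uniqueness, the leading term of \eqref{ell} for $\tilde u$ is
\[
u^{mod}-4\Im\zeta\;e^{2i\gamma}\,\Pi_{12}[N(\zeta)e_2].
\]
So the formula selects the second column of $N(\zeta)$, while the true solution selects the first.

Since $\Lambda\ne0$, there are times $\tau_l\to\infty$ with $\phi\in2\pi\mathbb Z$. At these times $N=\Upsilon^{\sigma_1}$, and the modulus of the difference tends to
\[
8\Im\zeta\;\frac{|\Im(\Upsilon_+\overline{\Upsilon_-})|}{|\Upsilon_+|^2+|\Upsilon_-|^2}\bigg|_{k=\zeta}.
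\]
This is positive because $\Upsilon_-/\Upsilon_+=(\Upsilon^2-1)/(\Upsilon^2+1)$ is not real at $\zeta$. \qed

\section{Spin waves of finite amplitude}\label{full}

We prove Theorem \ref{T4}. In the variables \eqref{LLvar}, the substitution
\begin{equation}\label{pn}
p_1+ip_2=e^{i(\alpha-1)t}(n_1+in_2)(y,\tau),\qquad p_3=n_3(y,\tau)
\end{equation}
turns \eqref{LL} into the first equation of \eqref{neq}. A direct computation gives $\lambda(z)=(\kappa+ic)/(2q_0)$, so $z\in\C_+\setminus\eta$. For $u\equiv1$, the constant multiples of $Y(z)e_1e^{i\tau\theta(z)}$ produce exactly the spin waves \eqref{sw}.

\subsection{The associated potential}

Let $U_\pm(y)\in SU(2)$ be the matrices, as in the proof of Lemma \ref{spin}, of background solutions that produce the phases $\varphi_\pm$ at $\tau=0$. A circle bundle over $\R$ is trivial. So there is a smooth $U:\R\to SU(2)$ with $U^{-1}\sigma_3U=\n(\cdot,0)\cdot\sigma$, such that $U-U_\pm$ and its derivatives are $O(e^{-\mu|y|})$ as $y\to\pm\infty$.

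Define $\mathcal A(y)\in su(2)$ by \eqref{frame}, with $\langle\mathcal H\rangle=-z_2\n$. It converges at the same rate to its background value $iz_1\sigma_3+i\sigma_2$. Replace $U$ by $e^{i\varsigma\sigma_3}U$, where $i\varsigma'=iz_1-\mathcal A_{11}$ and $\varsigma(+\infty)=0$. Then $\mathcal A=iz_1\sigma_3+Q$ for a potential $u_0\in\mathcal E_\mu$ with $u_+=1$. This is the potential of Theorem \ref{T4}.

By \eqref{frame}, $\psi=\exp(-z_2\int_0^yn_3)\,Ue_1$ solves $\psi_y=X(z)\psi$. It decays as $y\to+\infty$, so $\psi=C\Psi_{+1}(y,0,z)$ for a constant $C$. It grows as $y\to-\infty$, so $a(z)\ne0$. Since $2Y_{11}Y_{21}=i/\lambda$, letting $y\to+\infty$ in \eqref{n} gives
\begin{equation}\label{const}
\arg(-C^2)=\varphi_++\arg(c-i\kappa).
\end{equation}

\subsection{Existence and asymptotics}

Let $u$ be the global solution of Lemma \ref{global}, and put $\psi=C\Psi_{+1}(y,\tau,z)$. Lemma \ref{spin} and \eqref{pn} give a global solution of \eqref{LL} with the prescribed data. By (S3) it has the stated behavior as $x\to\pm\infty$.

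Let $\mathbf d=\p-\p'$ be the difference of two such solutions. The second-order terms in $\mathbf d_t$ are $-\p\times\mathbf d_{xx}-\mathbf d\times\p'_{xx}$. Multiply by $\mathbf d-\mathbf d_{xx}$, use $\mathbf d_{xx}\cdot(\p\times\mathbf d_{xx})=0$, and integrate by parts. This gives $\frac d{dt}\|\mathbf d\|_{H^1}^2\le C'\|\mathbf d\|_{H^1}^2$, so the solution is unique.

Let $\xi$ be regular with $z\notin\varpi_+(\xi)$. By Lemma \ref{discrete}, the last condition removes only a discrete set. Since $a(z)\ne0$, we can choose the contours so that $z\in\Omega_1\cup\Omega_3$, outside the lenses and discs. In both regions $\Psi_{+1}=\delta\,\Phi e_1$. So \eqref{est} gives
\begin{equation}\label{psi}
\psi=C\delta(z)\,e^{i[\tau\omega(z)-g(z)]}\,e^{i\gamma\sigma_3}\big[N(z)e_1+O(\tau^{-1/2})\big].
\end{equation}
The norm of $N(z)e_1$ is bounded below, because $N(z)$ is bounded and unimodular. The factor $e^{i\gamma\sigma_3}$ drops out of \eqref{n}.

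Inserting \eqref{psi} and \eqref{const} into \eqref{n} and \eqref{pn} proves \eqref{LLas} in both regions. In the plane wave region $N=Y$ and $2\tau\Re\theta(z)+(\alpha-1)t=\kappa x+\Omega t$, which gives the form stated in (i).

\subsection{Reversal of the mean magnetization}

Every $z\in\C_+\setminus\eta$ arises in \eqref{LLvar}: take $\kappa+ic=\lambda(z)/\Im z$. Choose $(\kappa,c)$ so that $z$ is an interior point of the arc $\varpi_+(\xi_0)$ for some $\xi_0\in(0,4\sqrt2)$.

For a nontrivial compactly supported perturbation, $u_0$ is nonconstant and equals $u_\pm$ for large $\pm y$. By Lemmas \ref{cont} and \ref{discrete}, \eqref{psi} then holds for all $\xi\ne\xi_0$ near $\xi_0$.

Put $h(\xi)=\Im\omega(z)$. By \eqref{psi}, $\ln|\psi|=-\tau h(\xi)+O(1)$. Since $\partial_y\ln|\psi|=-z_2n_3$, the mean of $p_3$ over $\xi_1<\xi<\xi_2$ equals
\[
\frac{h(\xi_2)-h(\xi_1)}{z_2(\xi_2-\xi_1)}+O(t^{-1}).
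\]
The function $h$ is continuous and $h(\xi_0)=0$. By \eqref{signs}, $\Im\omega<0$ on both sides of $\varpi_+$, so $h(\xi)<0$ for $\xi\ne\xi_0$ near $\xi_0$. Fix such a $\xi_2>\xi_0$. Then take $\xi_1\in(\xi_0,\xi_2)$ so close to $\xi_0$ that $h(\xi_1)>h(\xi_2)$. The limit of the mean is negative, which proves (iii). \qed

\begin{thebibliography}{99}
\bibitem{EGKK} G. A. El, A. V. Gurevich, V. V. Khodorovskii, A. L. Krylov, Modulational instability and formation of a nonlinear oscillatory structure in a focusing medium, Phys. Lett. A 177 (1993) 357.
\bibitem{BM} G. Biondini, D. Mantzavinos, Long-time asymptotics for the focusing nonlinear Schr\"odinger equation with nonzero boundary conditions at infinity and asymptotic stage of modulational instability, Comm. Pure Appl. Math. 70 (2017) 2300.
\bibitem{DZ} P. Deift, X. Zhou, A steepest descent method for oscillatory Riemann--Hilbert problems, Ann. of Math. 137 (1993) 295.
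\bibitem{BV} R. Buckingham, S. Venakides, Long-time asymptotics of the nonlinear Schr\"odinger equation shock problem, Comm. Pure Appl. Math. 60 (2007) 1349.
\bibitem{BKS} A. Boutet de Monvel, V. P. Kotlyarov, D. Shepelsky, Focusing NLS equation: long-time dynamics of step-like initial data, Int. Math. Res. Not. (2011) 1613.
\bibitem{PT} W.-Q. Peng, S.-F. Tian, Long-time asymptotics in the modified Landau--Lifshitz equation with nonzero boundary conditions, arXiv:1912.00542.
\bibitem{BLM} G. Biondini, S. Li, D. Mantzavinos, Long-time asymptotics for the focusing nonlinear Schr\"odinger equation with nonzero boundary conditions in the presence of a discrete spectrum, Comm. Math. Phys. 382 (2021); arXiv:1907.09432.
\bibitem{BLS} A. Boutet de Monvel, J. Lenells, D. Shepelsky, The focusing NLS equation with step-like oscillating background: scenarios of long-time asymptotics, Comm. Math. Phys. 383 (2021); arXiv:2003.08862.
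\bibitem{ZGW} H. Zhang, X. Geng, K. Wang, Tritronqu\'ee Painlev\'e II asymptotics for the focusing nonlinear Schr\"odinger equation with nonzero boundary conditions, arXiv:2606.29156.
\bibitem{CLBT} M. Conforti, S. Li, G. Biondini, S. Trillo, Auto-modulation versus breathers in the nonlinear stage of modulational instability, arXiv:1808.06989.
\bibitem{BI} R. F. Bikbaev, A. R. Its, Asymptotics at $t\to\infty$ of the solution of the Cauchy problem for the Landau--Lifshitz equation, Theor. Math. Phys. 76 (1988) 665.
\bibitem{DIP} H. Desiraju, A. R. Its, A. Prokhorov, Nonlinear steepest descent on a torus: a case study of the Landau--Lifshitz equation, arXiv:2405.17662.
\bibitem{BS} R. F. Bikbaev, R. A. Sharipov, Magnetization waves in the Landau--Lifshitz model, arXiv:solv-int/9905008.
\bibitem{BiM} D. Bilman, P. D. Miller, A robust inverse scattering transform for the focusing nonlinear Schr\"odinger equation, Comm. Pure Appl. Math. 72 (2019) 1722.
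\bibitem{ZT} V. E. Zakharov, L. A. Takhtadzhyan, Equivalence of the nonlinear Schr\"odinger equation and the equation of a Heisenberg ferromagnet, Theor. Math. Phys. 38 (1979) 17.
\bibitem{NS} K. Nakamura, T. Sasada, Gauge equivalence between one-dimensional Heisenberg ferromagnets with single-site anisotropy and nonlinear Schr\"odinger equations, J. Phys. C 15 (1982) L915.
\bibitem{BK} G. Biondini, G. Kova\v ci\v c, Inverse scattering transform for the focusing nonlinear Schr\"odinger equation with nonzero boundary conditions, J. Math. Phys. 55 (2014) 031506.
\bibitem{Its} A. R. Its, Asymptotics of solutions of the nonlinear Schr\"odinger equation and isomonodromic deformations of systems of linear differential equations, Soviet Math. Dokl. 24 (1981) 452.
\bibitem{BJM} M. Borghese, R. Jenkins, K. D. T.-R. McLaughlin, Long time asymptotic behavior of the focusing nonlinear Schr\"odinger equation, Ann. Inst. H. Poincar\'e C 35 (2018) 887.
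\bibitem{DKMVZ} P. Deift, T. Kriecherbauer, K. T.-R. McLaughlin, S. Venakides, X. Zhou, Strong asymptotics of orthogonal polynomials with respect to exponential weights, Comm. Pure Appl. Math. 52 (1999) 1491.
\bibitem{BF} G. Biondini, E. Fagerstrom, The integrable nature of modulational instability, SIAM J. Appl. Math. 75 (2015) 136.
\bibitem{MS} V. B. Matveev, M. A. Salle, \emph{Darboux Transformations and Solitons}, Springer, 1991.
\end{thebibliography}

\end{document}
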